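# AN ELEMENTARY RECONSTRUCTION OF A SPHERICALLY-SYMMETRIC WAVE SPEED FROM TRANSMISSION EIGENVALUES

Claude

*Autonomous unpublished manuscript*

**Abstract**: A spherically-symmetric wave speed in a ball of radius $b$ is recovered from the transmission eigenvalues that have spherically-symmetric eigenfunctions. These eigenvalues and their multiplicities suffice when the radial travel time is less than $b$, and one further constant is used when it equals $b$. A short, self-contained proof of this known theorem is given, based on one energy estimate and two applications of Cauchy's theorem. The reconstruction is explicit, and it requires no Liouville transformation, no asymptotic expansion, and no result from inverse spectral theory.

**Short title:** Elementary reconstruction from transmission eigenvalues

**Keywords:** transmission eigenvalues, inverse spectral problem, Jost function, reconstruction, uniqueness

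## 1. INTRODUCTION

Let $\Omega\subset\mathbf R^3$ be the ball of radius $b$ about the origin, and let the wave speed at distance $x$ from the origin be $1/\sqrt{\rho(x)}$. A complex number $k^2$ is a transmission eigenvalue if the system

$$\begin{cases}\Delta\Psi+k^2\rho\,\Psi=0,\quad \Delta\Psi_0+k^2\Psi_0=0&\text{in }\Omega,\\ \Psi=\Psi_0,\quad \partial\Psi/\partial\mathbf n=\partial\Psi_0/\partial\mathbf n&\text{on }\partial\Omega,\end{cases}\tag{1.1}$$

has a nontrivial solution. It is called *special* if there is such a solution that is spherically symmetric and continuous. The inverse problem is to find $\rho$ from $b$ and the special transmission eigenvalues.

Our *admissible class* $\mathcal A$ consists of the positive, absolutely continuous functions on $[0,+\infty)$ that equal $1$ for $x\ge b$. It contains the class of continuously differentiable profiles used in [2]. We define the travel times

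$$y(x):=\int_0^x\sqrt{\rho(s)}\,ds,\qquad a:=y(b).$$

Let $\phi(x;k)$ be the solution to

$$\psi''+k^2\rho(x)\,\psi=0,\qquad x\ge0,\tag{1.2}$$

with $\phi(0;k)=0$ and $\phi'(0;k)=1$. The spherically-symmetric $\Psi$ and $\Psi_0$ are multiples of $\phi(x;k)/x$ and $\sin(kx)/(kx)$, respectively. Hence the special transmission eigenvalues are the zeros, in the variable $k^2$, of

$$D(k):=\frac{\sin(kb)}{k}\,\phi'(b;k)-\cos(kb)\,\phi(b;k).\tag{1.3}$$

Their *multiplicities* are defined to be the orders of those zeros. The function $D$ is even and entire, and it has exponential type by (2.1) below. Hadamard's theorem therefore gives

$$D(k)=\gamma\,E(k),\qquad E(k):=k^{2d}\prod_n\left(1-\frac{k^2}{k_n^2}\right),\tag{1.4}$$

where $\gamma$ is a constant, the $k_n^2$ are the nonzero eigenvalues repeated by multiplicity, and $d$ is the multiplicity of the zero eigenvalue. If $D\equiv0$, we set $\gamma=0$. Otherwise, knowing the eigenvalues with their multiplicities amounts to knowing $E$.

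**Theorem 1.1** *Let $\rho_1,\rho_2\in\mathcal A$ have the same special transmission eigenvalues with the same multiplicities. Let $a_j$ and $\gamma_j$ be the values of $a$ and $\gamma$ for $\rho_j$.*

(a) *If $a_1<b$ and $a_2<b$, then $\rho_1\equiv\rho_2$.*

(b) *If $a_1=a_2=b$ and $\gamma_1=\gamma_2$, then $\rho_1\equiv\rho_2$.*

*In each case the profile is reconstructed explicitly from the data, by the steps in Sections 3 and 4, respectively.*

This inverse problem goes back to McLaughlin and Polyakov [12]. For smoother profiles, the uniqueness in Theorem 1.1 is due to Aktosun, Gintides, and Papanicolaou [1], who reduced it to the two-spectra theorem by a Phragmén–Lindelöf argument. Aktosun and Papanicolaou [2] obtained a reconstruction from a Riemann–Hilbert problem and the Marchenko equation. Colton and Leung [6] simplified the uniqueness proof under additional hypotheses on $\rho$. Liu, Lyu, Wei, and Yang [10] treated piecewise $W_2^1$ profiles with one jump. The constant $\gamma$ in (b) cannot in general be omitted [5]. These proofs of Theorem 1.1 transform (1.2) into a Schrödinger equation, analyze its solutions for large $k$, and then rely on a uniqueness theorem or an inversion method for its potential.

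Our proof works directly with (1.2). One contour integral yields the Jost function from $D$, and a second yields the inverse of $y(x)$ from the Jost function.

The ingredients have earlier sources.

- The identity (2.6), and the use of a Cauchy integral to recover the Jost function from it, are from [2].
- The upper bounds in Proposition 2.1 are a frequency-domain form of the sideways energy estimate for the wave equation; see e.g. [15].
- Working with the product of a regular solution and a normalized Jost or Weyl solution is an idea of Levinson [9], also used in Bennewitz's proof [3] of the Borg–Marchenko theorem.
- Recovering a coefficient from a reproducing kernel at $k=0$, as in (2.9), belongs to the Krein–de Branges theory [4,7,11]. A time-domain counterpart appears in [14].

What we add is the observation that a two-sided bound on the Jost solution reduces both halves of the problem to a few lines. Nothing from those works is assumed in our proof.

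In Section 2 we establish that bound and the key formula (2.9). Sections 3 and 4 contain the reconstructions for $a<b$ and $a=b$, which complete the proof of Theorem 1.1. The last two sections are not needed for that proof. In Section 5 we show that the hypothesis on $a_2$ is automatic in (b) and may be weakened to $a_2\le b$ in (a). In Section 6 we give two examples, the second of which shows that (a) is false if $a_2>b$ is allowed.

## 2. PRELIMINARIES

We write $\overline{\mathbf C^+}$ for the closed upper half plane, $\tau$ for $\operatorname{Im}k$, and an asterisk for complex conjugation. The Jost solution $f(x;k)$ is the solution to (1.2) that equals $e^{ikx}$ for $x\ge b$, and the Jost function is

$$J(k):=f(0;k).$$

Being solutions to initial-value problems, $\phi$ and $f$ are entire in $k$. Moreover, $\phi$ is even in $k$, and

$$\phi(x;0)=x,\qquad f(x;0)=1.$$

For real $k$, the solution $\phi$ is real and $J(-k)=J(k)^*$.

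**Proposition 2.1** *For each $\rho\in\mathcal A$ there is a constant $C\geq 1$ such that, for all $x\ge0$ and $k\in\overline{\mathbf C^+}$,*

$$|k\,\phi(x;k)|+|\phi'(x;k)|\le C\,e^{\tau y(x)},\tag{2.1}$$

$$C^{-1}\le e^{\tau[y(x)+b-a]}\,|f(x;k)|\le C.\tag{2.2}$$

PROOF: The case $k=0$ is clear, so let $k\ne0$. Given a nontrivial solution $\psi$ to (1.2), put $\chi:=\psi'/(ik)$. Then $\psi'=ik\chi$ and $\chi'=ik\rho\psi$. The energy and the flux

$$S:=\rho|\psi|^2+|\chi|^2,\qquad \Phi:=2\operatorname{Re}(\psi\chi^*)$$

therefore satisfy, almost everywhere,

$$S'=\rho'|\psi|^2-2\tau\rho\,\Phi,\qquad \Phi'=-2\tau S,\qquad \sqrt\rho\,|\Phi|\le S.\tag{2.3}$$

The first and third relations give $|S'|\le(|\rho'|/\rho+2\tau\sqrt\rho)\,S$. With $M:=\exp\int_0^b(|\rho'|/\rho)\,ds$, it follows that

$$S(x)\le M\,e^{2\tau|y(x)-y(x_0)|}\,S(x_0),\qquad x,x_0\ge0.\tag{2.4}$$

For $\psi=\phi$ we have $S(0)=|k|^{-2}$, and (2.4) with $x_0=0$ gives (2.1).

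Now take $\psi=f$. For $x\ge b$ the middle term in (2.2) equals $1$, so let $x\le b$ and put $w:=e^{-\tau[y(x)+b-a]}$. Since $S(b)=\Phi(b)=2e^{-2\tau b}$, the estimate (2.4) with $x_0=b$ gives $S(x)\le2Mw^2$. This proves the upper bound in (2.2), and it also shows that $|\chi|\le\sqrt{2M}\,w$.

The last two relations in (2.3) give $\Phi'\le-2\tau\sqrt\rho\,\Phi$, so $e^{2\tau y}\Phi$ is nonincreasing. Comparing its values at $x$ and $b$, we get

$$2w^2\le\Phi(x)\le2|f|\,|\chi|\le2\sqrt{2M}\,w\,|f|,$$

which proves the lower bound. ∎

In particular, $J$ has no zeros in $\overline{\mathbf C^+}$, and $C^{-1}\le|J|\le C$ on $\mathbf R$.

**Proposition 2.2** *For $\rho\in\mathcal A$ and $k\in\mathbf C$ we have*

$$2ik\,\phi(x;k)=J(-k)\,f(x;k)-J(k)\,f(x;-k),\tag{2.5}$$

$$2ik\,D(k)=J(k)-J(-k).\tag{2.6}$$

PROOF: The Wronskian $[g;h]:=gh'-g'h$ of two solutions to (1.2) is constant. The right side of (2.5) is a solution that vanishes at $x=0$. Its derivative there is $[f(\cdot\,;-k);f(\cdot\,;k)]$, which equals $2ik$ by evaluation at $x=b$. This proves (2.5).

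The solution $u:=f(\cdot\,;k)-f(\cdot\,;-k)$ equals $2i\sin(kx)$ for $x\ge b$. Evaluating $[u;\phi]$ at $x=b$ and at $x=0$ gives (2.6). ∎

**Proposition 2.3** *If $H$ is analytic in a neighborhood of $\overline{\mathbf C^+}$ and $H(z)=O(1/z)$ as $z\to\infty$ in $\overline{\mathbf C^+}$, then*

$$\frac1\pi\int_{-\infty}^\infty\frac{H(t)-H(-t)}{2it}\,dt=H(0).\tag{2.7}$$

PROOF: Integrate $H(z)/z$ around the half annulus $\epsilon\le|z|\le R$, $\operatorname{Im}z\ge0$. As $\epsilon\to0$ and $R\to+\infty$, the large arc contributes $0$ and the small arc contributes $-\pi iH(0)$. The two segments contribute $\int_0^\infty t^{-1}[H(t)-H(-t)]\,dt$, whose integrand is even. Cauchy's theorem gives (2.7). ∎

For $T>0$, let $\mathcal P_T$ be the space of even entire functions $g$ for which $k\,g(k)\,e^{-\tau T}$ is bounded in $\overline{\mathbf C^+}$. This space does not depend on $\rho$. We equip it with the inner product

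$$\langle g,h\rangle:=\frac1\pi\int_{-\infty}^\infty\frac{g(t)\,h(t)^*}{|J(t)|^2}\,dt.\tag{2.8}$$

Let $X$ be the inverse of the increasing function $y$. Thus $X(T)$ is the distance a wave travels from the origin in time $T$. The next theorem expresses $X$ in terms of $J$ alone.

**Theorem 2.4** *For $\rho\in\mathcal A$ and $T>0$ we have*

$$X(T)=\max_{0\ne g\in\mathcal P_T}\frac{|g(0)|^2}{\langle g,g\rangle},\tag{2.9}$$

*and the maximum is attained at $g=\phi(X(T);\cdot)$.*

PROOF: Put $x:=X(T)$ and $\phi:=\phi(x;\cdot)$. By (2.1) we have $\phi\in\mathcal P_T$. Given $g\in\mathcal P_T$, let

$$H(k):=g(k)\,\frac{f(x;k)}{J(k)}.$$

By (2.2), the quotient $f(x;k)/J(k)$ is analytic near $\overline{\mathbf C^+}$ and has modulus at most $C^2e^{-\tau T}$ in $\overline{\mathbf C^+}$. Hence Proposition 2.3 applies to $H$. We have $H(0)=g(0)$. Since $g$ is even, (2.5) gives

$$\frac{H(t)-H(-t)}{2it}=\frac{g(t)\,\phi(t)}{|J(t)|^2},\qquad t\in\mathbf R\setminus\{0\}.$$

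Thus (2.7) states that

$$\langle g,\phi\rangle=g(0),\qquad g\in\mathcal P_T.$$

In particular, $\langle\phi,\phi\rangle=\phi(x;0)=x$. The Cauchy–Schwarz inequality now gives $|g(0)|^2\le x\,\langle g,g\rangle$, with equality for $g=\phi$. ∎

## 3. RECONSTRUCTION OF $\rho(x)$ WHEN $a<b$

Suppose that the data come from some $\rho\in\mathcal A$ with $a<b$. We recover $\rho$ in three steps.

(a) *The Jost function in terms of $D$.* By (2.2) we have $|J(k)|\le Ce^{-\tau(b-a)}$, so $J$ is bounded in $\overline{\mathbf C^+}$. Fix $k$ with $\tau>0$, and apply Proposition 2.3 to

$$H(z):=k^2\,\frac{J(z)-J(k)}{z^2-k^2},$$

whose singularity at $z=k$ is removable. Using (2.6) and $J(0)=1$, we obtain

$$J(k)=1+\frac{k^2}{\pi}\int_{-\infty}^\infty\frac{D(t)}{t^2-k^2}\,dt,\qquad\operatorname{Im}k>0.\tag{3.1}$$

The values of $J$ on $\mathbf R$ follow by continuity.

(b) *The constant $\gamma$.* Since $a<b$, we have $J(i\tau)\to0$ as $\tau\to+\infty$. Putting $k=i\tau$ and $D=\gamma E$ in (3.1), we find that $\gamma\ne0$ and

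$$\frac1\gamma=\lim_{\tau\to+\infty}\frac{\tau^2}{\pi}\int_{-\infty}^\infty\frac{E(t)}{t^2+\tau^2}\,dt.\tag{3.2}$$

Thus $E$ determines $\gamma$, then $D$, and then $J$ through (3.1).

(c) *The profile.* With $J$ known, (2.9) gives $X(T)$ for every $T>0$. Inverting $X$ gives $y$, and

$$\rho(x)=[y'(x)]^2.\tag{3.3}$$

These formulas involve only the data, so Theorem 1.1(a) is proved. ∎

We remark that the maximum in (2.9) can be computed by linear algebra. The functions

$$e_n(k):=\int_0^T\cos(n\pi s/T)\cos(ks)\,ds,\qquad n=0,1,2,\dots,$$

belong to $\mathcal P_T$, with $e_0(0)=T$ and $e_n(0)=0$ for $n\ge1$. Let $G_N$ be the Gram matrix of $e_0,\dots,e_N$ with respect to (2.8). The maximum of the quotient in (2.9) over their span is $T^2(G_N^{-1})_{00}$.

By the Paley–Wiener theorem [13], an entire function of exponential type at most $T$ that is square integrable on $\mathbf R$ is the Fourier transform of a function in $L^2(-T,T)$. Hence $\phi(X(T);k)=\int_0^Tu(s)\cos(ks)\,ds$ for some $u\in L^2(0,T)$. Truncating the cosine series of $u$ gives linear combinations of the $e_n$ that converge to $\phi(X(T);\cdot)$, both at $k=0$ and in $L^2(\mathbf R)$. Since $1/|J|^2$ is bounded on $\mathbf R$, we conclude that

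$$X(T)=\lim_{N\to+\infty}T^2\,(G_N^{-1})_{00}.$$

## 4. RECONSTRUCTION OF $\rho(x)$ WHEN $a=b$

In this case $\gamma$ is part of the data, so $D$ is known and step (b) of Section 3 is not needed. Step (a) used only the boundedness of $J$ in $\overline{\mathbf C^+}$, which holds for $a=b$ by (2.2). Hence (3.1) gives $J$, and then (2.9) and (3.3) give $\rho$. This includes the case $D\equiv0$, in which $J\equiv1$ and $\rho\equiv1$. The proof of Theorem 1.1 is complete. ∎

## 5. THE HYPOTHESIS ON THE TRAVEL TIME

The data themselves show whether $a=b$. For smoother profiles this follows from the usual asymptotics, as in [2]. We include a proof valid throughout $\mathcal A$.

**Proposition 5.1** *If $\rho_1,\rho_2\in\mathcal A$ have the same special transmission eigenvalues with the same multiplicities, then $a_1=b$ if and only if $a_2=b$. Consequently, Theorem 1.1(b) holds with no assumption on $a_2$, and Theorem 1.1(a) holds with $a_2\le b$.*

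PROOF: For $\rho\in\mathcal A$ and $k>0$, define

$$p_\pm:=e^{\mp iky}\left[\rho^{1/4}f\pm\frac{f'}{ik\,\rho^{1/4}}\right].$$

These functions are bounded uniformly in $x$ and $k$ by (2.4), and (1.2) gives

$$p_\pm'=R_\pm'\,p_\mp,\qquad R_\pm(x):=\int_0^x\frac{\rho'(s)}{4\rho(s)}\,e^{\mp2iky(s)}\,ds.$$

The functions $R_\pm$ are uniformly bounded. They tend to $0$ pointwise as $k\to+\infty$, by the Riemann–Lebesgue lemma in the variable $y$. Since $|p_\mp'|$ is at most a constant times $|\rho'|$, dominated convergence gives

$$p_\pm(b)-p_\pm(0)=R_\pm(b)\,p_\mp(b)-\int_0^bR_\pm\,p_\mp'\,ds\to0.$$

Now $p_+(b)=2e^{ik(b-a)}$, $p_-(b)=0$, and $p_+(0)+p_-(0)=2\rho(0)^{1/4}J(k)$. Therefore, by (2.6),

$$k\,D(k)=\operatorname{Im}J(k)=\rho(0)^{-1/4}\sin k(b-a)+o(1),\qquad k\to+\infty.$$

Thus $a=b$ exactly when $kD(k)\to0$. This property is unchanged when $D$ is multiplied by a nonzero constant. ∎

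## 6. EXAMPLES

We first check (3.2) on a profile from [2].

**Example 6.1** Let $\rho(x)=b^4/(2b-x)^4$ for $0\le x\le b$. Then $a=b/2$, and by Example 6.2 of [2] we have

$$E(k)=\frac{12}{b^3k}\,\sin\left(\frac{bk}{2}\right)\left(1-\frac{\sin(bk)}{bk}\right).$$

The limit in (3.2) is $(12/b^3)(1-1/2)$. Hence $\gamma=b^3/6$, which is the value computed directly in [2].

The uniqueness statements for $a<b$ in [1,2] could be read as placing no restriction on the second profile. However, the asymptotics used there determine only $|b-a|$. Example 6.2 of [2] shows that a restriction is needed if $\rho'$ may jump. We now show that it is needed for continuously differentiable profiles as well.

**Example 6.2** We use the following special case of Korotyaev's characterization of Jost functions [8]. Let $K$ be real, smooth, and compactly supported in $(0,+\infty)$, and suppose that $1+\int K(t)e^{ikt}dt$ has no zeros in $\overline{\mathbf C^+}$. Then this function equals $\tilde f(0;k)$, where $\tilde f(y;k)$ is the Jost solution to $-\tilde f''+V\tilde f=k^2\tilde f$ on $y\ge0$ for some real, integrable, compactly supported $V$.

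Choose a smooth $q\ge0$, compactly supported in $(1,+\infty)$, with $\int t\,q(t)\,dt=1$. Put

$$F_\pm(k):=e^{\pm ik}\mp\int q(t)\,e^{ikt}\,dt.$$

Then $F_\pm'(0)=0$. Since $\int q<1$, the functions $e^{\mp ik}F_\pm(k)$ have no zeros in $\overline{\mathbf C^+}$, so they are the Jost functions of two potentials as above. By Sturm's oscillation theorem, the corresponding zero-energy solutions $\tilde f_\pm(y;0)$ are positive for $y\ge0$.

For each sign, define

$$x=\int_0^y\frac{ds}{\tilde f_\pm(s;0)^2},\qquad\rho_\pm(x):=\tilde f_\pm(y;0)^4.$$

Both profiles have absolutely continuous derivatives, and both equal $1$ for $x\ge b$ if $b$ is chosen large enough. Direct differentiation shows that their Jost solutions are $e^{ik(b-a_\pm)}\tilde f_\pm(y;k)/\tilde f_\pm(y;0)$. Hence

$$J_\pm(k)=e^{ik(b-a_\pm\mp1)}\,\frac{F_\pm(k)}{F_\pm(0)}.$$

By (1.3) and (2.6), every profile satisfies $J'(0)=iD(0)=0$. It follows that $a_\pm=b\mp1$ and $J_\pm=F_\pm/F_\pm(0)$. Since $F_++F_-=2\cos k$ is even, (2.6) gives

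$$F_+(0)\,D_+(k)=-F_-(0)\,D_-(k).$$

Thus $\rho_+$ and $\rho_-$ have the same special transmission eigenvalues with the same multiplicities, although $a_+<b<a_-$.
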